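# A short proof of weak uniqueness and density bounds for degenerate stable-driven SDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Menozzi proved that the martingale problem is well posed for a chain of equations whose first component is driven by a stable or tempered stable process with a Hölder coefficient. We give a short proof, based on one Fourier estimate, one Taylor expansion and Gronwall's lemma. It covers their linear and nonlinear cases together, and needs no restriction on the dimensions or the stability index and no regularity of the spectral measure. The same estimates give their density bounds without the logarithmic factor.

## 1. Results

Let $N=nd$, write $x=(x^1,\dots,x^n)\in\mathbb R^N$ with $x^i\in\mathbb R^d$, and put $Bz=(z,0,\dots,0)$. Consider
$$dX_t=F(t,X_t)\,dt+B\sigma(t,X_{t-})\,dZ_t,\tag{1}$$
where $F$ and $\sigma$ are Borel and $Z$ is a symmetric pure-jump Lévy process in $\mathbb R^d$ with Lévy measure $\nu$. By symmetry, the generator is
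$$L_t\phi(x)=\langle F(t,x),\nabla\phi(x)\rangle+\int\Delta_{B\sigma(t,x)z}\phi(x)\,\nu(dz),\qquad \Delta_h\phi(x)=\frac{\phi(x+h)+\phi(x-h)}2-\phi(x).$$
We assume the following for some $\alpha\in(0,2)$, $\eta\in(0,1]$ and $\Lambda\ge1$.

**(A1)** For $0<r\le1$ and every unit vector $e$,
$$\int\Big(1\wedge\frac{|z|^2}{r^2}\Big)\nu(dz)\le\Lambda r^{-\alpha},\qquad\int_{|z|\le r}\langle e,z\rangle^2\nu(dz)\ge\Lambda^{-1}r^{2-\alpha}.$$

**(A2)** $\|\sigma\|\le\Lambda$, $\|\sigma^{-1}\|\le\Lambda$, and $\|\sigma(t,x)-\sigma(t,y)\|\le\Lambda|x-y|^\eta$.

**(A3)** $|F(t,0)|\le\Lambda$, and $F(t,\cdot)$ is $\Lambda$-Lipschitz. For $2\le i\le n$, the block $F_i$ depends only on $(t,x^{i-1},\dots,x^n)$ and is differentiable in $x^{i-1}$. The matrix $a_i=\partial_{x^{i-1}}F_i$ is $\eta$-Hölder in $x^{i-1}$ with constant $\Lambda$, and $\langle a_i\xi,\xi\rangle\ge\Lambda^{-1}|\xi|^2$.

A solution of the martingale problem from $(s,x)$ is a law on $D([s,\infty),\mathbb R^N)$ under which $X_s=x$ and $\phi(t,X_t)-\int_s^t(\partial_r+L_r)\phi(r,X_r)\,dr$ is a martingale for every $\phi\in C_c^{1,2}$.

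**Theorem 1.** *Under (A1)–(A3), the martingale problem has exactly one solution from every $(s,x)$. In particular, weak uniqueness holds for (1).*

Let $D_\tau=\operatorname{diag}(\tau^{i-1+1/\alpha}I_d)_{1\le i\le n}$, and define $Q$ by $\det D_\tau=\tau^Q$.

**Theorem 2.** *Assume (A2) and (A3), with $d=1$, $n=2$ and $F(t,x)=A_tx$. Let $R_{s,t}$ be the resolvent of $A$. Let $\nu(dz)=g(|z|)|z|^{-1-\alpha}dz$, with $g$ positive and continuous on $[0,\infty)$. Suppose $g\le\theta$, where $\theta$ is bounded and nonincreasing and $\theta(r)\le\Lambda\theta(2r)$.*

*Then the solution has a transition density $p(t,x;s,y)$. Put $\tau=s-t$ and $v=D_\tau^{-1}(y-R_{s,t}x)$. For every $T_0$ there is $C$ such that*
$$p(t,x;s,y)\le C\tau^{-Q}(1+|v|)^{-2-\alpha}\,\theta(\tau^{1/\alpha}|v|)\qquad(0<\tau\le T_0).$$
*For every $M$ there are $c,\tau_0>0$ such that $p(t,x;s,y)\ge c\tau^{-Q}$ when $|v|\le M$ and $\tau\le\tau_0$.*

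Bounds on a density refer to a suitable version, so it suffices to prove them for almost every $y$.

### Relation to the theorems of Huang and Menozzi

The main theorem of [HM], Theorem 2.1, proves well-posedness in two cases:

- linear $F$, with $d(1-n)+1+\alpha>0$;
- nonlinear $F$, with $d=1$, $n=2$ and $\alpha>1$.

In both cases the coefficients satisfy (A2) and (A3). (The range $2\le i\le n-1$ in their hypothesis [H-3] is a misprint for $2\le i\le n$, as their Lemma 5.1 shows.)

Their Lévy measure is $g(\rho)\rho^{-1-\alpha}d\rho\,\mu(d\varsigma)$ in polar coordinates. Here $g$ is bounded, continuous and positive on $[0,\infty)$, and $\mu$ is finite with $\int|\langle e,\varsigma\rangle|^\alpha\mu(d\varsigma)\ge c$. Hölder's inequality gives $\int\langle e,\varsigma\rangle^2\mu(d\varsigma)\ge c'$, and (A1) follows. So Theorem 1 contains both cases, stable and tempered.

Theorem 2 contains their other result, Theorem 2.2. Their hypothesis [T], read with $|g'|$ as it is used in their Appendix B, gives $g\le c\theta$. Their theorem also requires $\sigma=\sigma(t,x^2)$ and $\eta>1/((1\wedge\alpha)(1+\alpha))$. Their upper bound has an extra logarithm, and has $(1+r)\theta(r)$ in place of $\theta(r)$.

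### Best previous results

The proof in [HM] uses the tail estimates of Watanabe and Sztonyk for stable laws with singular spectral measures, followed by a pointwise analysis of the large jumps.

Marino and Menozzi [MM] removed the dimension restriction by a longer parametrix argument with $L^p$–$L^q$ estimates. They assume $\alpha>1$, linear dependence of $F_i$ on $x^{i-1}$, and a Lipschitz spectral density when $\sigma$ depends on $x$. They also allow Hölder drifts and blocks of unequal sizes, which we do not treat. For $n=2$, another route is through the Littlewood–Paley Schauder estimates of Hao, Wu and Zhang [HWZ]. Singular spectral measures were treated in the nondegenerate case in [KKS, KKR].

For the free kinetic drift, sharp two-sided density bounds for state-independent jump kernels are due to Hou and Zhang [HZ] and Grube [G]. Auscher and Niebel [AN] proved the sharp upper bound for rough symmetric kernels comparable to the stable kernel. Those bounds are finer than ours in some directions. Their hypotheses exclude tempering and, in general, dependence of $\sigma$ on $x^1$.

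### What is new

We use the uniqueness scheme of Bass and Perkins [BP], with coefficients frozen along the backward flow as in [DM, M, HM]. From Knopova, Kulik and Schilling [KKS] we take the idea of cutting off the frozen jumps slightly above their natural scale. This replaces all stable tail estimates by one contour shift.

Two difficulties would normally remain. One must bound the integral of the parametrix over its freezing point, and one must show that the parametrix is an approximate identity. We avoid direct estimates for both.

1. The bound on the integral follows from the martingale problem itself, by Gronwall's lemma.
2. We run the frozen process for an extra time $\varepsilon$ with coefficients that do not depend on the freezing point. The terminal value is then an ordinary mollifier.

Frozen densities with different freezing points are therefore never compared, and the large jumps enter only through their total mass. To my knowledge, the generality of Theorems 1 and 2 is also new. For example, Theorem 1 allows cylindrical noise with a fully nonlinear drift, for every $\alpha$.

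Theorem 1 is proved in Sections 2 and 3. No result of the papers cited above is used.

## 2. Two standard facts

**Existence.** Mollify $\sigma$ in $x$. This gives Lipschitz coefficients $\sigma_k\to\sigma$ uniformly, and strong solutions $X^k$. By Aldous's criterion [A], $(X^k)$ is tight if, for each $T$:

- $\sup_{t\le T}|X^k_t|$ is bounded in probability;
- $X^k_{\rho_k+h_k}-X^k_{\rho_k}\to0$ in probability, for all stopping times $\rho_k\le T$ and numbers $h_k\downarrow0$.

The processes $\int\sigma_k\,dZ$ have both properties, because the $\sigma_k$ are uniformly bounded and $Z$ is a square-integrable Lévy martingale plus a compound Poisson process. The linear growth of $F$ and Gronwall's lemma transfer them to $X^k$.

For $\phi\in C_c^{1,2}$, the approximating generators satisfy $L_t^k\phi\to L_t\phi$ uniformly, and $L_t\phi$ is bounded and continuous in $x$. Hence every limit point solves the martingale problem.

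**The forward equation.** A *forward solution* is a measurable family $(\mu_t)_{t\ge s}$ of signed measures, bounded in total variation norm $\|\cdot\|$, such that
$$\mu_T(\phi)=\mu_s(\phi)+\int_s^T\mu_t(L_t\phi)\,dt\qquad(T\ge s,\ \phi\in C_c^\infty).$$
The marginals of any solution of the martingale problem are an example. The identity extends to the Schwartz space $\mathcal S$, since $L_t:\mathcal S\to L^\infty$ is continuous uniformly in $t$.

Time derivatives are understood in integrated form. If $u_t$ and $\partial_tu_t$ are bounded in $\mathcal S$ for $t\in[s,T]$, then
$$\mu_T(u_T)=\mu_s(u_s)+\int_s^T\mu_t\big((\partial_t+L_t)u_t\big)\,dt.\tag{2}$$
To see this, write $u_T=u_s+\int_s^T\partial_tu_t\,dt$. Apply the equation to $u_s$ on $[s,T]$ and to $\partial_tu_t$ on $[t,T]$, and use Fubini's theorem.

## 3. Proof of Theorem 1

Constants $c,C$ depend only on $n,d,\alpha,\eta,\Lambda$. Since $\sigma$ and the $a_i$ are bounded, we may decrease $\eta$ and assume $\eta\le\alpha$.

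### The frozen kernel

Fix $T$ and $\varepsilon\ge0$. For times $t$ with $\tau:=T+\varepsilon-t\in(0,1]$, put
$$\beta=\frac{\eta}{N+3+\alpha},\qquad K=\tau^{-\beta/\alpha}\ge1,\qquad r_t=K\tau^{1/\alpha}\le1.$$
These choices give
$$\nu(|z|>r_t)\le\Lambda\tau^{\beta-1},\qquad\tau^{\eta/\alpha}K^{N+3}=\tau^\beta.\tag{3}$$

Fix $y\in\mathbb R^N$, and let $\gamma_t=\gamma_t(y)$ solve $\dot\gamma_t=F(t,\gamma_t)$ with $\gamma_T=y$.

- For $t\le T$, put $\sigma_t=\sigma(t,\gamma_t)$. Let $J_t$ be the matrix whose only nonzero blocks are $a_i(t,\gamma_t)$, in the positions $(i,i-1)$.
- For $t>T$, take $\sigma_t$ and these blocks to be $I_d$.

Let $\partial_tU_{t,s}=J_tU_{t,s}$ with $U_{s,s}=I$. Define $q_t=q_t^y$ as the symmetric infinitely divisible law with Fourier transform
$$\hat q_t(\xi)=\exp\Big(-\int_t^{T+\varepsilon}\!\!\int_{|z|\le r_s}\big(1-\cos\langle\xi,U_{t,s}B\sigma_sz\rangle\big)\,\nu(dz)\,ds\Big).\tag{4}$$
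For $\varepsilon>0$, the law $\chi_\varepsilon:=q_T$ does not depend on $y$ and has variance $O(\varepsilon)$.

**Lemma 3.** *The law $q_t$ has a smooth density. The rescaled density $\bar q(v)=\tau^Qq_t(D_\tau v)$ satisfies*
$$|\nabla^k\bar q(v)|\le C_k\,e^{-|v|/K}\qquad(k\ge0).$$

*Proof.* For $s\in[0,1]$, put $V_s=D_\tau^{-1}U_{t,t+s\tau}D_\tau$. Since $\tau D_\tau^{-1}JD_\tau=J$, we have $\dot V_s=-V_sJ_{t+s\tau}$ and $V_0=I$. Thus $\|V_s\|\le C$. We claim that
$$\int_0^{1/2}|B^*V_s^*\xi|^2\,ds\ge c|\xi|^2.\tag{5}$$
The path $\xi_s=V_s^*\xi$ solves $\dot\xi^{i-1}=-a_i^*\xi^i$, $\dot\xi^n=0$, and the integrand is $|\xi_s^1|^2$.

If no uniform $c$ existed, there would be a sequence of such systems with $|\xi_0|=1$ and integrals tending to zero. Along a subsequence, the paths converge uniformly and the coefficients converge weak-$*$. The limit solves a system of the same form, with $\langle a_ie,e\rangle\ge\Lambda^{-1}|e|^2$ almost everywhere and $\xi^1\equiv0$ on $[0,\frac12]$. The equations then give $\xi^2\equiv0,\dots,\xi^n\equiv0$ in turn. This contradicts $|\xi_0|=1$ and proves (5).

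The rescaled law has Fourier transform $e^{-\Psi}$, where $\Psi(\xi)=\int(1-\cos\langle\xi,h\rangle)\,m(dh)$ and $m$ is the image of
$$\tau\,\mathbf 1_{|z|\le r_{t+s\tau}}\,\nu(dz)\,ds\quad\text{under}\quad(s,z)\mapsto\tau^{-1/\alpha}V_sB\sigma_{t+s\tau}z.\tag{6}$$
So $m$ is supported in $\{|h|\le CK\}$, and (A1) gives $\int|h|^2m(dh)\le CK^{2-\alpha}$.

For $|\xi|\ge1$, keep only $s\le\frac12$ and $|z|\le\rho:=c_0\tau^{1/\alpha}/|\xi|$ in (6). If $c_0$ is small, then $\rho\le r_{t+s\tau}$ and the argument of the cosine lies in $[-1,1]$. By (A1), (A2) and (5),
$$\Psi(\xi)\ge c\,\tau^{1-2/\alpha}\rho^{2-\alpha}|\xi|^2\ge c|\xi|^\alpha .$$

The function $\Psi$ is entire, and $\operatorname{Re}(1-\cos(a+ib))\ge(1-\cos a)-(\cosh b-1)$. Hence, for real $\xi,\zeta$ with $|\zeta|\le1/K$,
$$\operatorname{Re}\Psi(\xi+i\zeta)\ge\Psi(\xi)-CK^{-2}\!\int|h|^2m(dh)\ge c|\xi|^\alpha-C.$$
In the inversion formula
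$$\nabla^k\bar q(v)=(2\pi)^{-N}\int(i\xi)^{\otimes k}e^{i\langle\xi,v\rangle-\Psi(\xi)}\,d\xi,$$
shift the contour by $i\zeta$, with $\zeta=v/(K|v|)$ if $v\ne0$. This gives the bound. ∎

Since $\partial_t\langle\xi,U_{t,s}h\rangle=\langle J_t^*\xi,U_{t,s}h\rangle$, differentiating (4) gives
$$\partial_t\hat q_t=\langle J_t^*\xi,\nabla\hat q_t\rangle+\hat q_t\int_{|z|\le r_t}(1-\cos\langle\xi,B\sigma_tz\rangle)\,\nu(dz).$$
As $J_t$ has trace zero, this says
$$\partial_tq_t(w)+\langle J_tw,\nabla q_t(w)\rangle+\int_{|z|\le r_t}\Delta_{B\sigma_tz}q_t(w)\,\nu(dz)=0.\tag{7}$$

### The error

For $t\le T$, put $w=x-\gamma_t(y)$ and $v=D_\tau^{-1}w$, so that $|w|\le\tau^{1/\alpha}|v|$. Define three functions of $(t,x;T,y)$:
$$p_0=q_t^y(w),\qquad H=(\partial_t+L_t)p_0,\qquad E=\tau^{-Q}K^{-N}e^{-|v|/(2K)}.$$
Clearly $\int E\,dx\le C$. Also $\int E\,dy\le C$, because $y\mapsto\gamma_t(y)$ has an $e^\Lambda$-Lipschitz inverse.

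**Lemma 4.** *We have*
$$\Big|H-\int_{|z|>r_t}\Delta_{B\sigma(t,x)z}\,p_0\;\nu(dz)\Big|\le C\tau^{\beta-1}E .$$

*Proof.* By (7), the expression inside the absolute value equals $\tau^{-Q}$ times
$$\langle D_\tau^{-1}G,\nabla\bar q(v)\rangle+\int_{|z|\le r_t}(\Delta_h-\Delta_{h'})\bar q(v)\,\nu(dz),\tag{8}$$
where
$$G=F(t,x)-F(t,\gamma_t)-J_tw,\qquad h=\tau^{-1/\alpha}B\sigma(t,x)z,\qquad h'=\tau^{-1/\alpha}B\sigma_tz.$$

By (A3), $|G^i|\le\Lambda\big(\sum_{j\ge i}|w^j|+|w^{i-1}|^{1+\eta}\big)$, with $w^0:=0$. Therefore
$$|D_\tau^{-1}G|\le C\big(|v|+\tau^{-1}|v||w|^\eta\big)\le C\tau^{\eta/\alpha-1}(1+|v|)^2.$$

In the integral, $|h|,|h'|\le\Lambda\tau^{-1/\alpha}|z|\le\Lambda K$ and $|h-h'|\le\Lambda|w|^\eta\tau^{-1/\alpha}|z|$. On the ball $|h|\le\Lambda K$, Lemma 3 gives
$$|\nabla_h\Delta_h\bar q(v)|=\tfrac12|\nabla\bar q(v+h)-\nabla\bar q(v-h)|\le C|h|e^{-|v|/K}.$$
So the integral is bounded in absolute value by
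$$C|w|^\eta e^{-|v|/K}\,\tau^{-2/\alpha}\!\int_{|z|\le r_t}|z|^2\nu(dz)\le C\tau^{\eta/\alpha-1}K^2|v|^\eta e^{-|v|/K}.$$
Thus (8) is bounded by $C\tau^{\eta/\alpha-1}K^3e^{-|v|/(2K)}$. Now use (3). ∎

### Uniqueness

Let $\varepsilon>0$ and $f\in C_c(\mathbb R^N)$ with $|f|\le1$. Put
$$u_t(x)=\int f(y)\,p_0(t,x;T,y)\,dy,\qquad\text{so that}\quad u_T=f*\chi_\varepsilon .$$
By Lemma 3 and (7), $u_t$ and $\partial_tu_t$ are bounded in $\mathcal S$ for fixed $\varepsilon$ and $f$. So (2) applies. Lemma 4 and (3) give
$$\|(\partial_t+L_t)u_t\|_\infty\le C(T-t)^{\beta-1}\big(1+\|u_t\|_\infty\big).$$

*Step 1: $u$ is bounded.* Apply (2) to the marginals of any solution started from $(t,x)$. One exists by Section 2. Taking the supremum over $x$ gives
$$\|u_t\|_\infty\le1+C\int_t^T(T-s)^{\beta-1}\big(1+\|u_s\|_\infty\big)\,ds.$$
By Gronwall's lemma, uniformly in $\varepsilon$ and $f$,
$$\|u_t\|_\infty\le C,\qquad\|(\partial_t+L_t)u_t\|_\infty\le C(T-t)^{\beta-1}.\tag{9}$$

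*Step 2: a forward solution with $\mu_s=0$ vanishes.* For $s<T<s+1$ and small $\varepsilon$, (2) and (9) give
$$|\mu_T(f*\chi_\varepsilon)|\le C(T-s)^\beta\sup_{s\le t\le T}\|\mu_t\|.$$
Let $\varepsilon\to0$, and take the supremum over $f$ and over $T\le s+\ell$, where $\ell<1$. We get
$$\sup_{[s,s+\ell]}\|\mu_t\|\le C\ell^\beta\sup_{[s,s+\ell]}\|\mu_t\|.$$
Choose $\ell$ with $C\ell^\beta<1$. Then $\mu_t=0$ on $[s,s+\ell]$, and by iteration for all $t\ge s$.

*Step 3: the law is unique.* Let $\mathbb P,\mathbb P'$ be two solutions from $(s,x)$. Suppose they give the same law to $(X_{t_0},\dots,X_{t_k})$, where $s=t_0<\dots<t_k$. This holds for $k=0$. If $Y$ is a bounded Borel function of these variables, the martingale property shows that
$$\mu_t=\mathbb E[Y;X_t\in\cdot\,]-\mathbb E'[Y;X_t\in\cdot\,],\qquad t\ge t_k,$$
is a forward solution. It vanishes at $t_k$, hence at all later times. By induction, all finite-dimensional distributions agree, so $\mathbb P=\mathbb P'$.

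By Itô's formula, every weak solution of (1) solves the martingale problem. Theorem 1 is proved. ∎

## 4. Proof of Theorem 2

### Scaling

Enlarge $\Lambda$ so that (A1) holds and $\Lambda^{-1}\mathbf 1_{[0,1]}\le g\le\theta\le\Lambda$. The process $s\mapsto D_\ell^{-1}X_{t+\ell s}$ solves an equation of the same type. Its drift matrix is $\ell D_\ell^{-1}A_{t+\ell s}D_\ell$, and $g,\theta$ become $g(\ell^{1/\alpha}\cdot),\theta(\ell^{1/\alpha}\cdot)$. One value of $\Lambda$ serves for all $t$ and all $\ell\le2T_0$.

Taking $\ell=2\tau$ and using the doubling property of $\theta$, the upper bound reduces to
$$p(0,x;\tfrac12,y)\le C\,\Phi(R_{0,1/2}\,y-x),\qquad\Phi(w):=(1+|w|)^{-2-\alpha}\theta(|w|),\tag{10}$$
with $C$ depending only on $\alpha,\eta,\Lambda$. For the lower bound, a time shift lets us start at time $0$. From now on $T\le\frac12$.

### The series

Apply (2) to $u$ and to the marginals $\mu_t$ of the solution from $(0,x)$, and let $\varepsilon\downarrow0$. For fixed $t<T$, the transforms (4) converge, and the proof of Lemma 3 bounds them by $Ce^{-c_t|\xi|^\alpha}$. So $q_t$ converges uniformly with all its derivatives, and $p_0,H$ converge boundedly to their versions with $\varepsilon=0$. We use these versions from now on.

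By (9) and dominated convergence,
$$\mu_T(dy)=\Big[p_0(0,x;T,y)+\int_0^T\!\!\int H(t,x';T,y)\,\mu_t(dx')\,dt\Big]dy .$$
Letting $f\uparrow1$ in (9) gives $\int p_0\,dy\le C$, and then Lemma 4 gives $\int|H|\,dy\le C\tau^{\beta-1}$. When we iterate the identity, the $j$-th remainder therefore has mass at most $C^j/\Gamma(1+j\beta)\to0$. Hence $\mu_T$ has the density $p=\sum_{j\ge0}p_j$, where for $j\ge1$
$$p_j=\int_{0<t_1<\dots<t_j<T}\int p_0(0,x;t_1,x_1)\prod_{i=1}^jH(t_i,x_i;t_{i+1},x_{i+1})\prod_{i=1}^jdx_i\,dt_i$$
and $(t_{j+1},x_{j+1})=(T,y)$.

Put $k=p_0+E$ and $\bar\nu(dz)=\theta(|z|)|z|^{-1-\alpha}dz$. By doubling, the image of $\nu$ under $z\mapsto\sigma(t,x)z$ is at most $C\bar\nu$. With $\tau=s-t$ and $r=\tau^{(1-\beta)/\alpha}$, Lemma 4 therefore gives
$$|H(t,x;s,y)|\le C\int k(t,x+Bz;s,y)\,\pi_\tau(dz),\qquad\pi_\tau=\tau^{\beta-1}\delta_0+\mathbf 1_{|z|>r/\Lambda}\,\bar\nu .\tag{11}$$
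The mass of $\pi_\tau$ is at most $C\tau^{\beta-1}$.

### The space integrals

Let $w=x-R_{t,s}y$, $v=D_\tau^{-1}w$ and $\tilde k=e^{|w|/4}k$. We claim that
$$\int\tilde k\,dx\le C,\qquad\int\tilde k\,dy\le C,\qquad\tilde k\le C\tau^{-Q}.\tag{12}$$
Since $|w|\le r|v|/K\le|v|/K$, these bounds hold for $e^{|w|/4}E$. They also hold for $p_0$ without the weight, which handles the region $|w|\le1$. Where $|w|>1$ we have $|v|/K>1/r$, so Lemma 3 gives
$$e^{|w|/4}p_0\le CK^Ne^{-1/(4r)}E\le CE.$$
This proves (12).

Put $b=e^{-\Lambda}/4$, so that $b|R_{0,s}y-R_{0,t}x|\le|w|/4$. Fix the times $t_i$ and real numbers $z_1,\dots,z_j$, and set $t_0=0$, $x_0=x$, $z_0=0$. Then
$$\int\prod_{i=0}^jk(t_i,x_i+Bz_i;t_{i+1},x_{i+1})\,dx_1\cdots dx_j\le\frac{C^{j+1}}{T^Q}\exp\Big(-b\Big|R_{0,T}y-x-\sum_{i=1}^jz_iR_{0,t_i}B\Big|\Big).\tag{13}$$
Indeed, the vectors $R_{0,t_{i+1}}x_{i+1}-R_{0,t_i}(x_i+Bz_i)$ add up to the vector in the exponent. By the triangle inequality, we may extract the exponential and replace each $k$ by $\tilde k$.

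Some time step has length at least $T/(j+1)$. Bound that factor by its supremum, which is at most $C(j+1)^QT^{-Q}$. Integrate the earlier factors in their terminal variables and the later factors in their initial variables, using (12). This proves (13).

### The upper bound

Take $T=\frac12$ and insert (11) and (13) into $p_j$. We separate the jumps of size greater than one, as in the Meyer decomposition used in [HZ, AN]. Replacing by $0$ each $z_i$ with $|z_i|\le1$ costs a factor at most $C^j$ in (13). So we may replace $\pi_\tau$ by $C\tau^{\beta-1}\delta_0+\mathbf 1_{|z|>1}\bar\nu$.

Expand the product into $2^j$ terms. Consider one in which the Dirac mass is chosen for $i\in I$, and let $l=j-|I|$. For any $\lambda>0$ we have $1\le e^\lambda\prod_{i\in I}e^{-\lambda(t_{i+1}-t_i)}$ on the time simplex. Insert this factor and integrate over $t_i<t_{i+1}$ for $i\in I$, in increasing order of $i$. This contributes at most $e^\lambda(\Gamma(\beta)\lambda^{-\beta})^{j-l}$.

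The other $l$ times remain ordered, and the integrand is symmetric in the corresponding pairs $(t_i,z_i)$. Therefore
$$|p_j|\le C^{j+1}e^\lambda\sum_{l=0}^j\frac{\lambda^{-\beta(j-l)}}{l!}\,\big(e^{-b|\cdot|}*\kappa^{*l}\big)(R_{0,T}y-x),\tag{14}$$
where $\kappa$ is the image of $\mathbf 1_{0<t<T}\,dt\;\mathbf 1_{|z|>1}\bar\nu(dz)$ under $(t,z)\mapsto zR_{0,t}B$.

The plane vector $W_t=R_{0,t}B$ has length between $c$ and $C$, and
$$\det(W_t,\dot W_t)=-(A_t)_{21}\det R_{0,t}.$$
So its polar angle is monotone, with speed between $c$ and $C$. In polar coordinates $(\rho,\omega)$ this gives
$$\kappa\le C\,\mathbf 1_{\rho>c}\,\theta(\rho)\rho^{-1-\alpha}\,d\rho\,d\omega\le C\,\Phi(w)\,dw.$$

The function $\Phi$ is integrable and radially nonincreasing, with $\Phi(w/2)\le C\Phi(w)$ and $\Phi\ge c$ on the unit ball. Hence $\Phi*\Phi\le C\Phi$ and $e^{-b|\cdot|}\le C\Phi$. Summing (14) gives
$$p\le Ce^\lambda\sum_{i,l\ge0}(C\lambda^{-\beta})^i\,\frac{C^l}{l!}\;\Phi(R_{0,T}y-x),$$
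with $C$ independent of $\lambda$. A large fixed $\lambda$ yields (10).

### The lower bound

By (11) and (13), $|p_j|\le C^{j+1}T^{j\beta-Q}$. So for small $T$,
$$p(0,x;T,y)\ge T^{-Q}\Big(\bar q\big(D_T^{-1}(x-R_{0,T}y)\big)-CT^\beta\Big).$$
The matrix $D_T^{-1}R_{0,T}D_T$ is bounded, since it is a resolvent of the rescaled equation. It therefore suffices to bound $\bar q$ from below on each fixed ball, uniformly in $T$ and $y$.

In (6) we now have $V_sB=\big(1,-\int_0^s(A_{s'T})_{21}\,ds'\big)$. Keep only $s\le\frac12$ and $|z|\le(T/2)^{1/\alpha}$, and change variables. This gives $m\ge m_0:=c\,\mathbf 1_O(h)\,dh$, where
$$O=\{(z,-az):\ 0<|z|<c,\ 0<a<1/(2\Lambda)\}$$
is a fixed symmetric open set.

Thus $\bar q$ is the density of $Y+Y'$, where $Y,Y'$ are independent, symmetric and infinitely divisible, with Lévy measures $m-m_0$ and $m_0$. Separating the jumps larger than $\rho$ and using Chebyshev's inequality,
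$$\mathbb P(|Y|>\rho)\le\int\big(1\wedge|h|^2/\rho^2\big)\,m(dh)\le C\rho^{-\alpha}.$$
So $Y$ lies in a fixed ball with probability at least $\frac12$.

The law of $Y'$ is the fixed measure $e^{-\|m_0\|}\sum_jm_0^{*j}/j!$. The density of $m_0*m_0$ is continuous and positive at $0$. Hence, on any given ball, some $m_0^{*2j}$ has density bounded below by a positive constant. Convolving with the law of $Y$ gives the required uniform lower bound on $\bar q$. Theorem 2 is proved. ∎
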